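\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\Loc}{\mathcal L}
\newcommand{\Eig}{\mathcal E_\Delta}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the equality of the bulk and edge\\
Hall conductances in a mobility gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elgart, Graf and Schenker that the bulk
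and edge Hall conductances of a lattice Hamiltonian agree in an interval of
dynamical localization. The hypotheses are the original ones, and both
definitions of the edge conductance are covered. One trace identity is applied
twice: in the half-plane to a switch function, and in the plane to the
off-diagonal part of that function in a spectral decomposition. Neither
resolvent estimates nor a localized eigenbasis are needed. The conductance
plateau comes out of the same computation.
\end{abstract}

\section{Introduction}

The Hall conductance of a two-dimensional electron gas can be read off from the
Fermi projection of an infinite sample, or from the current along the boundary
of a half-infinite one. For lattice Hamiltonians with the Fermi energy in a
spectral gap, the two numbers were shown to agree in \cite{SBKR00,EG02}. Elgart,
Graf and Schenker \cite{EGS05} extended the equality to a mobility gap, that is,
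to an interval which may be densely filled with eigenvalues but in which the
dynamics is localized. We give a short, self-contained proof of their theorem.
We first recall the statement and then compare the argument with earlier ones.

For $x\in\Z^2$ put $|x|=|x_1|+|x_2|$, and write $\wt{\cdot}=1+|\cdot|$ for
points and for numbers. Let $\Lambda_i$ be multiplication by the indicator
function of $\{x_i<0\}$. The bulk Hamiltonian is a self-adjoint operator $H_B$
on $\ell^2(\Z^2)$ such that, for some $\mu>0$,
\begin{equation}\label{eq:range}
  \sup_x\sum_y |H_B(x,y)|\,\bigl(\e^{\mu|x-y|}-1\bigr)<\infty .
\end{equation}
Fix a bounded open interval $\Delta=(\lambda_-,\lambda_+)$. Let $B_1(\Delta)$
consist of the Borel functions $g$ with $|g|\le1$ which are constant on
$(-\infty,\lambda_-]$ and on $[\lambda_+,\infty)$. Localization in $\Delta$
means that, for some $\nu\ge0$,
\begin{equation}\label{eq:loc}
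  \sup_{g\in B_1(\Delta)}\sum_{x,y}|g(H_B)(x,y)|\,\wt{x}^{-\nu}\e^{\mu|x-y|}
  <\infty .
\end{equation}
Let $\Eig$ be the set of eigenvalues of $H_B$ in $\Delta$, with
eigenprojections $E_\lambda$. These are required to satisfy
\begin{equation}\label{eq:finite}
  \dim\ran E_\lambda<\infty ,\qquad \lambda\in\Eig .
\end{equation}
With $P_\lambda$ the spectral projection of $H_B$ for $(-\infty,\lambda)$, the
bulk conductance is \cite{ASS94}
\begin{equation}\label{eq:sigmaB}
  \sigma_B(\lambda)=\sigma(P_\lambda),\qquad
  \sigma(P):=-\im\tr P\bigl[[P,\Lambda_1],[P,\Lambda_2]\bigr].
\end{equation}

For $a\in\mathbb N$, the edge Hamiltonian is a self-adjoint operator $H_a$ on
$\ell^2(\Omega_a)$, where $\Omega_a=\{x\in\Z^2\mid x_2\ge-a\}$. Let
$\iota_a:\ell^2(\Omega_a)\to\ell^2(\Z^2)$ be the inclusion. The boundary
condition is described by $G_a=\iota_aH_a-H_B\iota_a$ and is subject only to
\begin{equation}\label{eq:bc}
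  \sup_a\,\sup_{x\in\Z^2}\sum_{y\in\Omega_a}|G_a(x,y)|\,
  \e^{\mu(|x_2+a|+|x_1-y_1|)}<\infty .
\end{equation}
For $a$ finite or $a=B$, we denote the current across the line $x_1=0$ and the
Heisenberg evolution by
\[
  J_a=-\im[H_a,\Lambda_1],\qquad \tau_a^t(X)=\e^{\im tH_a}X\e^{-\im tH_a}.
\]
Finally, let $\rho$ be a real function with
\begin{equation}\label{eq:rho}
  \rho\in C^\infty(\R),\qquad \rho=1\ \text{ on }(-\infty,\lambda_-],\qquad
  \rho=0\ \text{ on }[\lambda_+,\infty).
\end{equation}

In a spectral gap the edge conductance is $\tr\rho'(H_a)J_a$. In a mobility gap
this trace need not exist, since localized states all along the line $x_1=0$
contribute to it. Two substitutes are introduced in \cite{EGS05}. Both cut the
current off with $\Lambda_2$. The first then adds a correction for the bound
states, while the second averages the cutoff in time:
\begin{align}
  \sigma_E^{(1)}&=\lim_{a\to\infty}\frac12\tr\rho'(H_a)\{J_a,\Lambda_2\}
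   +\sum_{\lambda\in\Eig}\rho'(\lambda)
     \Im\tr E_\lambda\Lambda_1H_B\Lambda_2E_\lambda ,\label{eq:E1}\\
  \sigma_E^{(2)}&=\lim_{T\to\infty}\lim_{a\to\infty}\frac12\tr\rho'(H_a)
   \Bigl\{J_a,\frac1T\int_0^T\tau_a^t(\Lambda_2)\,\di t\Bigr\}.\label{eq:E2}
\end{align}
Here $\{X,Y\}=XY+YX$.

\begin{theorem}[\cite{EGS05}]\label{thm:main}
Assume \eqref{eq:range}, \eqref{eq:loc}, \eqref{eq:finite}, \eqref{eq:bc} and
\eqref{eq:rho}. Then $\sigma_B(\lambda)$ is well defined and has the same value
$\sigma_B$ for all $\lambda\in\Delta$. The traces and limits in \eqref{eq:E1}
and \eqref{eq:E2} exist, the series in \eqref{eq:E1} converges absolutely, and
\[
  \sigma_E^{(1)}=\sigma_E^{(2)}=\sigma_B .
\]
Thus the edge conductances are independent of $\rho$ and of the boundary
condition.
\end{theorem}

\begin{remark}
i.) This is Theorem~1 of \cite{EGS05}, together with the plateau statement on
which it relies. The latter is proved in the appendix of that paper and goes
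back to \cite{BvESB94} in the ergodic case.

ii.) No randomness or translation invariance is assumed, and the diagonal of
$H_B$ may be unbounded.

iii.) We do not revisit the further results of \cite{EGS05}, namely the
integrality of $2\pi\sigma_B$, the analysis of the Harper model, and the
observation that the weight $\wt{x}^{-\nu}$ in \eqref{eq:loc} could be relaxed.
\end{remark}

Both equalities will be read off from one formula, the first by setting $t=0$
and the second by averaging over $t$. Let
\[
  I_a(t)=\tr\rho'(H_a)J_a\tau_a^t(\Lambda_2),\qquad
  c_\lambda(t)=\tr E_\lambda J_B\tau_B^t(\Lambda_2)E_\lambda .
\]

\begin{theorem}\label{thm:t}
Under the same assumptions, $I_a(t)$ is well defined for finite $a$, and is
bounded uniformly in $a$ and in $t$ from any bounded set. Moreover,
\begin{gather}
  \lim_{a\to\infty}I_a(t)=\sigma_B+\sum_{\lambda\in\Eig}\rho'(\lambda)
  c_\lambda(t),\label{eq:formula}\\
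  \sum_{\lambda\in\Eig}\,\sup_{t\in\R}|c_\lambda(t)|<\infty .\label{eq:uniform}
\end{gather}
\end{theorem}

The real part of \eqref{eq:formula} is Theorem~2 of \cite{EGS05}. The bound
\eqref{eq:uniform} is Lemma~4 there, where it is obtained under the additional
hypothesis that the degeneracies in \eqref{eq:finite} are uniformly bounded.

\medskip
Apart from \cite{EGS05}, the only proof of such a theorem known to us is that of
Taarabt \cite{Ta14}. It treats $\sigma_E^{(2)}$ for random operators in the
continuum, follows the same route, and quotes the plateau. Later works deal with
other edge quantities: a Fredholm index in \cite{BSS21}, an index for finite
ergodic samples in \cite{AQ25}, and the total edge current of ergodic systems at
positive temperature in \cite{CMT21}.

Our main step is to split $\Lambda_2=\bar\Lambda_2+D$, where $\bar\Lambda_2$ is
block diagonal with respect to the eigenspaces in $\Delta$ and the two spectral
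subspaces on either side of it. The part $\bar\Lambda_2$ drops out of the
problem. The part $D$ is concentrated near the line $x_2=0$, so the remaining
traces converge absolutely and can be rearranged at will. This shortens the
proof of \cite{EGS05} in three places.

i.) The Helffer--Sj\"ostrand formula and the Combes--Thomas bound are not
needed. The only estimate on $H_a$ is a propagation bound, a version of which is
also used there.

ii.) Localization is used through one bound on one matrix, see \eqref{eq:Q}, and
the limit $T\to\infty$ is taken term by term in \eqref{eq:formula}. This
replaces the weighted estimates on time averages and the contour integral in
\cite[Lemmas~3 and~6]{EGS05}. It also replaces the localized eigenbasis of their
alternative argument.

iii.) The plateau needs no separate proof, because $D$ turns $\sigma(P)$ into a
linear function of $P$, see \eqref{eq:linear}.

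Several ingredients are borrowed. From \cite{EGS05} we keep the subtraction of
the traceless operator $[\rho(H_a),\Lambda_1]\Lambda_2$, the decomposition
\eqref{eq:resolution}, and the derivation of the plateau from additivity and the
vanishing of $\sigma$ on projections of finite rank. The classes of matrices in
Lemma~\ref{lem:calculus} are a form of the weakly local and confined operators
of \cite{ST18,BSS21}, and the matrix in \eqref{eq:Q} is an eigenfunction
correlator \cite{Ai94,AW15}. Correcting a half-space charge near its boundary so
that it commutes with a gapped ground state is a known device, see
\cite{BBDF20}. In a mobility gap the closest construction is that of Becker and
Yang \cite{BY26}. They make a spatial cut commute with functions of the bulk
Hamiltonian by means of localization centers and an auxiliary space, and deduce
the presence of absolutely continuous edge spectrum. The operator
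$\bar\Lambda_2$ is not a projection, unlike their cut, but it requires neither
of these tools and it suffices for computing traces.

Section~\ref{sec:outline} states five lemmas and derives both theorems from
them. The lemmas are proved in Section~\ref{sec:details}.

\section{Outline of the proof}\label{sec:outline}

All estimates are on matrix elements. Operators on $\ell^2(\Omega_a)$ are
regarded as matrices on $\Z^2$ by extension by zero. Unless stated otherwise the
value $a=B$ is allowed, and we omit the subscript $B$ from now on.

Let $\Loc$ be the class of matrices $X$ for which there is $\kappa\ge0$ such
that, for every $n\in\mathbb N$,
\begin{equation}\label{eq:class}
  |X(x,y)|\le C_n\wt{x}^{\kappa}\wt{x-y}^{-n}.
\end{equation}
Let $\Loc_i$, $i=1,2$, be the subclass for which this holds with an additional
factor $\wt{x_i}^{-n}$ on the right. A family lies in one of these classes
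\emph{uniformly} if the same $\kappa$ and $C_n$ serve for all its members. We
write $\norm{\cdot}_1$ for the trace norm.

\begin{lemma}\label{lem:calculus}
\leavevmode
\begin{itemize}
\item[i)] $\Loc$ is an algebra, and $\Loc_1$, $\Loc_2$ are two-sided ideals in
it.
\item[ii)] If $X\in\Loc$, then $[X,\Lambda_i]\in\Loc_i$.
\item[iii)] If $X\in\Loc_1\cap\Loc_2$, then
$\norm{X}_1\le\sum_{x,y}|X(x,y)|<\infty$.
\end{itemize}
For given exponents $\kappa$, each resulting bound is a fixed polynomial in
finitely many of the constants $C_n$ of the matrices involved.
\end{lemma}

The classes depend only on the moduli of the entries. So if
$X_1,\dots,X_k\in\Loc$, with one of them in $\Loc_1$ and one in $\Loc_2$, then
their product is trace class and the sum
\begin{equation}\label{eq:trace}
  \tr X_1\cdots X_k=\sum_{x^1,\dots,x^k}X_1(x^1,x^2)\cdots X_k(x^k,x^1)
\end{equation}
converges absolutely. Such traces are therefore cyclic. Also, products and such
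traces pass to the limit when the factors converge entrywise and lie in their
classes uniformly. This follows by dominated convergence, since the entrywise
supremum of the moduli of a uniform family lies in the same class.

\begin{lemma}\label{lem:propagation}
Uniformly in $a$ we have $J_a\in\Loc_1$ and
\begin{equation}\label{eq:propagation}
  |\e^{\im sH_a}(x,y)|\le C_n\wt{s}^n\wt{x-y}^{-n},\qquad s\in\R,\ n\in\mathbb N.
\end{equation}
As $a\to\infty$, $J_a\to J$ and $\e^{\im sH_a}\to\e^{\im sH}$ entrywise.
\end{lemma}

Write $\rho'(u)=\int\varphi(s)\e^{\im su}\,\di s$, where $\varphi$ is a Schwartz
function. For a bounded operator $X$ on the Hilbert space of $H_a$, define by a
strong integral
\begin{equation}\label{eq:K}
\begin{split}
  \Gamma_a(X)&=\int\di s\,\varphi(s)\int_0^1\di\theta\;
     \e^{\im\theta sH_a}X\e^{\im(1-\theta)sH_a},\\
  K_a^t(X)&=\tau_a^t(X)\rho'(H_a)-\Gamma_a(X).
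\end{split}
\end{equation}
The first line is Duhamel's formula for the derivative of
$\rho(H_a+\varepsilon X)$ at $\varepsilon=0$. Heuristically, then,
$K_a^0(\Lambda_2)$ compares a step in the chemical potential with a step in the
electrostatic potential. The two have the same effect away from the line
$x_2=0$, and the second drives no net current, in the spirit of Bloch's theorem
(cf.\ \cite{KS19}). What we use is the following.

\begin{lemma}\label{lem:identity}
\leavevmode
\begin{itemize}
\item[i)] We have $\rho'(H_a)\in\Loc$ and $[\rho(H_a),\Lambda_1]\in\Loc_1$. If
$X\in\Loc_2$ is a bounded operator on the Hilbert space of $H_a$, then
$K_a^t(X)\in\Loc_2$ and
\begin{equation}\label{eq:identity}
  \tr J_aK_a^t(X)=\tr\rho'(H_a)J_a\tau_a^t(X)+\im\tr[\rho(H_a),\Lambda_1]X .
\end{equation}
\item[ii)] $K_a^t(\Lambda_2)\in\Loc_2$, uniformly in $a$ and in $t$ from any
bounded set. As $a\to\infty$, $K_a^t(\Lambda_2)\to K^t(\Lambda_2)$ entrywise.
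\end{itemize}
\end{lemma}

Localization has played no role so far. Let $E_-$ and $E_+$ be the spectral
projections of $H$ for $(-\infty,\lambda_-]$ and $[\lambda_+,\infty)$, and let
$\alpha$ run over $\{-,+\}\cup\Eig$. Define the bounded operators
\begin{equation}\label{eq:D}
  \bar\Lambda_2=\sum_\alpha E_\alpha\Lambda_2E_\alpha,\qquad
  D=\Lambda_2-\bar\Lambda_2 ,
\end{equation}
where the sum converges strongly.

\begin{lemma}\label{lem:D}
The spectrum of $H$ in $\Delta$ is pure point, that is,
\begin{equation}\label{eq:resolution}
  \sum_\alpha E_\alpha=1 .
\end{equation}
Furthermore,
\[
  D\in\Loc_2,\qquad \sum_{\lambda\in\Eig}\norm{DE_\lambda J}_1<\infty,\qquad
  K^t(\bar\Lambda_2)=0 .
\]
\end{lemma}

\begin{lemma}\label{lem:bulk}
For every $\lambda\in\Delta$ the conductance $\sigma_B(\lambda)$ is well defined
and
\[
  \sigma_B(\lambda)=\im\tr[\rho(H),\Lambda_1]D .
\]
In particular it does not depend on $\lambda$.
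\end{lemma}

\subsection{Proof of Theorem \ref{thm:t}}

On $\Omega_a$, with $a$ finite, $\Lambda_2$ is the indicator function of the
strip $-a\le x_2<0$. It therefore belongs to $\Loc_2$, though not uniformly in
$a$, and \eqref{eq:identity} applies to $X=\Lambda_2$. The last term there
vanishes, because $[\rho(H_a),\Lambda_1]\Lambda_2$ has zero diagonal. In the
plane, \eqref{eq:identity} applies to $X=D$, and now the last term is $\sigma_B$
by Lemma~\ref{lem:bulk}. Lemmas~\ref{lem:propagation}, \ref{lem:identity}(ii)
and \ref{lem:D} connect the two:
\begin{equation}\label{eq:chain}
\begin{split}
  I_a(t)=\tr J_aK_a^t(\Lambda_2)\ \xrightarrow[a\to\infty]{}\
  \tr JK^t(\Lambda_2)&=\tr JK^t(D)\\
  &=\tr\rho'(H)J\tau^t(D)+\sigma_B .
\end{split}
\end{equation}
The first equality and Lemma~\ref{lem:identity}(ii) also give the uniform bound
on $I_a(t)$.

Since $J\tau^t(D)$ is trace class and $\rho'(H)E_\pm=0$, \eqref{eq:resolution}
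yields
\[
  \tr\rho'(H)J\tau^t(D)=\sum_{\lambda\in\Eig}\rho'(\lambda)
  \tr E_\lambda J\tau^t(D)E_\lambda .
\]
On the right $D$ may be replaced by $\Lambda_2$, because
$\tau^t(\bar\Lambda_2)E_\lambda=E_\lambda\Lambda_2E_\lambda$ and
$E_\lambda JE_\lambda=0$. Thus
\begin{equation}\label{eq:c}
  c_\lambda(t)=\tr E_\lambda J\tau^t(D)E_\lambda
  =\tr\e^{\im t(H-\lambda)}DE_\lambda J .
\end{equation}
This proves \eqref{eq:formula}. It also shows that
$|c_\lambda(t)|\le\norm{DE_\lambda J}_1$, so \eqref{eq:uniform} follows from
Lemma~\ref{lem:D}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The statement on $\sigma_B(\lambda)$ is contained in Lemma~\ref{lem:bulk}. For
bounded self-adjoint $X\in\Loc_2$, cyclicity gives
$\frac12\tr\rho'(H_a)\{J_a,X\}=\Re\tr\rho'(H_a)J_aX$. For fixed finite $a$ we
have $\tau_a^t(\Lambda_2)\in\Loc_2$ uniformly in $t\in[0,T]$. Hence the
expressions under the limits in \eqref{eq:E1} and \eqref{eq:E2} are well defined
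and equal $\Re I_a(0)$ and $T^{-1}\int_0^T\Re I_a(t)\,\di t$, respectively.

For the first definition, note that
\[
  c_\lambda(0)=-\im\lambda\tr E_\lambda\Lambda_1\Lambda_2E_\lambda
  +\im\tr E_\lambda\Lambda_1H\Lambda_2E_\lambda .
\]
The first trace is real, so
$\Re c_\lambda(0)=-\Im\tr E_\lambda\Lambda_1H\Lambda_2E_\lambda$. The series in
\eqref{eq:E1} therefore converges absolutely by \eqref{eq:uniform}, and the real
part of \eqref{eq:formula} at $t=0$ reads $\sigma_E^{(1)}=\sigma_B$.

For the second, Theorem~\ref{thm:t} and dominated convergence give
\[
  \lim_{a\to\infty}\frac1T\int_0^TI_a(t)\,\di t
  =\sigma_B+\sum_{\lambda\in\Eig}\rho'(\lambda)\,
  \frac1T\int_0^Tc_\lambda(t)\,\di t .
\]
By \eqref{eq:uniform} we may let $T\to\infty$ term by term. The spectral theorem
gives $T^{-1}\int_0^T\e^{\im t(H-\lambda)}\di t\to E_\lambda$ strongly. Since
$DE_\lambda J$ has finite rank, the average of \eqref{eq:c} tends to
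$\tr E_\lambda DE_\lambda J$, and $E_\lambda DE_\lambda=0$ by \eqref{eq:D}.
Hence $\sigma_E^{(2)}=\sigma_B$. \qed

\section{Details of the proof}\label{sec:details}

In this section $|X|$ denotes the matrix with entries $|X(x,y)|$, and
inequalities between matrices are meant entrywise.

\subsection{Proof of Lemma \ref{lem:calculus}}

Let $X,Y\in\Loc$ have exponents $\kappa,\kappa'$. Since
$\wt{x+y}\le\wt{x}\wt{y}$,
\begin{align*}
  |X(x,z)Y(z,y)|
  &\le C\wt{x}^{\kappa}\wt{x-z}^{-2n-\kappa'-3}\wt{z}^{\kappa'}\wt{z-y}^{-n}\\
  &\le C\wt{x}^{\kappa+\kappa'}\wt{x-y}^{-n}\wt{x-z}^{-n-3}.
\end{align*}
If $X\in\Loc_i$ we gain a factor $\wt{x_i}^{-n}$. If $Y\in\Loc_i$ we gain
$\wt{z_i}^{-n}\le\wt{x_i}^{-n}\wt{x-z}^n$. Summing over $z$ proves (i).

The entry $[X,\Lambda_i](x,y)=X(x,y)(\Lambda_i(y)-\Lambda_i(x))$ vanishes unless
exactly one of $x_i,y_i$ is negative. In that case $|x_i|\le|x-y|$, so (ii)
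follows from \eqref{eq:class} with $2n$ in place of $n$.

Finally, $\max_i\wt{x_i}\ge\wt{x}/2$. Hence $X\in\Loc_1\cap\Loc_2$ satisfies
$|X(x,y)|\le C\wt{x}^{-3}\wt{x-y}^{-3}$, which is summable. As each matrix unit
has trace norm one, this proves (iii). The dependence on the constants is
visible in these bounds. \qed

\subsection{Proof of Lemma \ref{lem:propagation}}

Let $V$ be the diagonal of $H$, restricted to $\Omega_a$ where appropriate, and
write $H_a=V+W_a$. For $x,y\in\Omega_a$ we have $W_a(x,y)-W(x,y)=G_a(x,y)$, and
the left side is a Hermitian matrix. Applying \eqref{eq:bc} to both $(x,y)$ and
$(y,x)$ we get
\[
  |W_a(x,y)-W(x,y)|\le C\e^{-\mu(|x_1-y_1|+\max(x_2+a,\,y_2+a))}.
\]
The maximum is at least $|x_2-y_2|$, and it tends to infinity with $a$. Together
with \eqref{eq:range} this shows that
\begin{equation}\label{eq:W}
  |W_a(x,y)|\le C\e^{-\mu|x-y|}\ \text{ uniformly in }a,\qquad
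  W_a\to W\ \text{ entrywise}.
\end{equation}
In particular $W_a$ is bounded. So $H_a$ has the domain of $V$, which is
invariant under $\Lambda_1$ and $\Lambda_2$, and $J_a=-\im[W_a,\Lambda_1]$. The
claims about $J_a$ now follow from Lemma~\ref{lem:calculus}(ii).

For the propagator it suffices, by taking adjoints, to consider $s\ge0$. In the
Dyson series
\[
  \e^{\im sH_a}=\sum_{k\ge0}\im^k\int_{0\le s_1\le\dots\le s_k\le s}
  \e^{\im s_1V}W_a\e^{\im(s_2-s_1)V}\cdots W_a\e^{\im(s-s_k)V}\,
  \di s_1\cdots\di s_k
\]
the exponentials on the right are diagonal unitaries. Expand the matrix products
and bound each entry of $W_a$ by \eqref{eq:W}. With
$\gamma=C\sum_z\e^{-\mu|z|/2}$ this gives
\[
  |\e^{\im sH_a}(x,y)|\le\sum_{k\ge0}\frac{(\gamma s)^k}{k!}\,\e^{-\mu|x-y|/2}
  =\e^{\gamma s-\mu|x-y|/2}.
\]
The majorant of each term is independent of $a$, so entrywise convergence
follows by dominated convergence. The left side is also at most $1$, and hence
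at most its own power $1/\wt{s}$. It is therefore bounded by
$\e^{\gamma}\e^{-\mu|x-y|/(2\wt{s})}$, which implies \eqref{eq:propagation}.
\qed

\subsection{Proof of Lemma \ref{lem:identity}}

By Lemmas~\ref{lem:calculus} and \ref{lem:propagation}, the constants $C_n$ of
all the integrands below grow at most polynomially in $s$, uniformly in
$\theta\in[0,1]$, and their exponents $\kappa$ do not depend on $s$ or $\theta$.
Integration against the Schwartz function $\varphi$ therefore preserves the
classes $\Loc$, $\Loc_i$ and commutes with the traces \eqref{eq:trace}. In
particular $\rho'(H_a)=\int\varphi(s)\e^{\im sH_a}\di s\in\Loc$, and $\Gamma_a$
and $K_a^t$ map bounded elements of $\Loc_i$ to $\Loc_i$.

(i) We have
\[
  \rho(u)-\rho(0)=\int\varphi(s)\,\frac{\e^{\im su}-1}{\im s}\,\di s .
\]
The integrand is bounded by $|u\varphi(s)|$, so the formula holds with $H_a$ in
place of $u$ on the domain of $H_a$. Differentiating
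$\e^{\im\theta sH_a}\Lambda_1\e^{\im(1-\theta)sH_a}$ in $\theta$ on that domain
gives
\[
  \frac{[\e^{\im sH_a},\Lambda_1]}{\im s}
  =\int_0^1\e^{\im\theta sH_a}[H_a,\Lambda_1]\e^{\im(1-\theta)sH_a}\,\di\theta .
\]
It follows that $[\rho(H_a),\Lambda_1]=\im\Gamma_a(J_a)\in\Loc_1$. For
$X\in\Loc_2$, cyclicity and the substitution $\theta\to1-\theta$ now yield
\[
  \tr J_a\Gamma_a(X)=\tr\Gamma_a(J_a)X=-\im\tr[\rho(H_a),\Lambda_1]X .
\]
Subtracting this from $\tr J_a\tau_a^t(X)\rho'(H_a)=\tr\rho'(H_a)J_a\tau_a^t(X)$
gives \eqref{eq:identity}.

(ii) Put $Y_a(r)=\tau_a^r(\Lambda_2)-\Lambda_2
=[\e^{\im rH_a},\Lambda_2]\e^{-\im rH_a}$. This matrix lies in $\Loc_2$, with
constants polynomial in $|r|$ and independent of $a$, and it converges entrywise
to $Y(r)$ as $a\to\infty$. Both claims now follow, the second by dominated
convergence, from
\[
  K_a^t(\Lambda_2)=\int\di s\,\varphi(s)\int_0^1\di\theta\,
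  \bigl(Y_a(t)-Y_a(\theta s)\bigr)\e^{\im sH_a},
\]
which is a rewriting of \eqref{eq:K}. \qed

\subsection{Proof of Lemma \ref{lem:D}}

We recall the standard argument for \eqref{eq:resolution}. Let $F$ be the
spectral projection of $H$ for $\Delta\setminus\Eig$. For all $t$,
\[
  \norm{F\delta_x}^2=\sum_y|(\e^{\im tH}F)(x,y)|^2 ,
\]
and the series converges uniformly in $t$ by \eqref{eq:loc}. Each term has the
form $|\hat m(t)|^2$, with $m$ a finite complex measure without atoms. Wiener's
theorem \cite[Ch.~VI]{Ka04} states that
$(2T)^{-1}\int_{-T}^T|\hat m(t)|^2\di t\to0$ for such measures. Hence $F=0$.

Given $x$ and $y$, choose $g\in B_1(\Delta)$ whose value on the spectral set of
$E_\alpha$ is a phase $g_\alpha$ with $g_\alpha E_\alpha(x,y)=|E_\alpha(x,y)|$,
and which is zero elsewhere. Then \eqref{eq:loc} gives
\begin{equation}\label{eq:Q}
  Q(x,y):=\sum_\alpha|E_\alpha(x,y)|=g(H)(x,y)\le C\wt{x}^\nu\e^{-\mu|x-y|},
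\end{equation}
with $C$ independent of $x,y$. Thus $Q\in\Loc$. By \eqref{eq:resolution} we have
$D=\sum_\alpha[\Lambda_2,E_\alpha]E_\alpha$, and so
\[
  |D|\le\bigl|[\Lambda_2,Q]\bigr|\,Q\in\Loc_2,\qquad
  \sum_{\lambda\in\Eig}|DE_\lambda J|\le|D|\,Q\,|J|\in\Loc_1\cap\Loc_2 .
\]
The first bound says that $D\in\Loc_2$. The second gives
$\sum_\lambda\norm{DE_\lambda J}_1<\infty$ by Lemma~\ref{lem:calculus}(iii).

It remains to show that $K^t(\bar\Lambda_2)=0$. The operator $\bar\Lambda_2$ is
the strong sum of the rank one operators $X=\psi(\psi,\cdot)$ with
$\psi=E_\alpha\delta_z$, $z_2<0$, and the partial sums have norm at most one. By
dominated convergence in \eqref{eq:K} it suffices to treat one such $X$. Let
$m_x$ be the complex spectral measure defined by $(f(H)\psi)(x)=\int f\,\di m_x$.
By Fubini's theorem,
\[
  K^t(X)(x,y)=\iint\Bigl(\e^{\im t(u-v)}\rho'(v)
  -\int_0^1\rho'\bigl(\theta u+(1-\theta)v\bigr)\,\di\theta\Bigr)
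  \,\di m_x(u)\,\di\overline{m_y}(v).
\]
Both measures are carried by the spectral set of $E_\alpha$. If this set is a
point, then $u=v$ and the two terms cancel. If it is one of the two half-lines,
then $\rho'$ vanishes on the segment from $u$ to $v$ and both terms are zero.
\qed

\subsection{Proof of Lemma \ref{lem:bulk}}

Let $P$ be the sum of any subfamily of the $E_\alpha$; by \eqref{eq:resolution}
this includes $P_\lambda$ for $\lambda\in\Delta$. Then $|P|\le Q$, so $P\in\Loc$
and $\sigma(P)$ is well defined by Lemma~\ref{lem:calculus}. Since $P$ commutes
with $\bar\Lambda_2$, we have $[P,\Lambda_2]=[P,D]$. Put
$Z=[P,\Lambda_1]\in\Loc_1$, and note that $[P,[P,Z]]=Z$ because $P^2=P$. As
$D\in\Loc_2$, we may use cyclicity twice:
\begin{equation}\label{eq:linear}
  \sigma(P)=-\im\tr P\bigl[Z,[P,D]\bigr]=-\im\tr[P,Z][P,D]
  =\im\tr\bigl[P,[P,Z]\bigr]D=\im\tr[P,\Lambda_1]D .
\end{equation}
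On the other hand,
$P\bigl[[P,\Lambda_1],[P,\Lambda_2]\bigr]=[P\Lambda_1P,P\Lambda_2P]$, since
$\Lambda_1$ and $\Lambda_2$ commute. For $P=E_\lambda$ this is a commutator of
finite rank operators by \eqref{eq:finite}, whence $\sigma(E_\lambda)=0$.

Now let $g$ be any bounded Borel function which equals $1$ on
$(-\infty,\lambda_-]$ and $0$ on $[\lambda_+,\infty)$. Insert
$g(H)=E_-+\sum_\lambda g(\lambda)E_\lambda$ into $\tr[g(H),\Lambda_1]D$, written
in the position basis. The resulting sum converges absolutely, since
$\tr\bigl(|[Q,\Lambda_1]|\,|D|\bigr)<\infty$. By \eqref{eq:linear},
\[
  \im\tr[g(H),\Lambda_1]D
  =\sigma(E_-)+\sum_{\lambda\in\Eig}g(\lambda)\,\sigma(E_\lambda)=\sigma(E_-).
\]
The left side is thus the same for $g(H)=\rho(H)$ as for $g(H)=P_\lambda$,
$\lambda\in\Delta$. In the latter case it equals $\sigma_B(\lambda)$, again by
\eqref{eq:linear}. \qed

\end{document}
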